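\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\LFP}{\mathrm{LFP}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\FOP}[1]{\FO\text{-}#1}
\newcommand{\LFPP}[1]{\LFP\text{-}#1}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\NOP}{\mathrm{NOP}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TPT}{\mathrm{TP}_2}
\newcommand{\NTPT}{\mathrm{NTP}_2}
\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\zero}{\mathrm{zero}}
\newcommand{\suc}{\mathrm{succ}}

\begin{document}

\title{A short proof of McColm's conjecture for tame classes}
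\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhaskar and Kruckman proved McColm's conjecture for every class of finite
structures whose limit theory is stable, $\NIP$, $\NSOP$, or $\NTPT$. We give a
simpler proof. From any unbounded induction we write down one least fixed-point
formula, saying that the stage of $x$ is a prime factor of the stage of $y$. Its
instances contain copies of all finite power sets, so it violates the four
tameness conditions at once. The construction consists of two explicit
inductions, both verified from the definitions. It needs no definition of
addition, multiplication, or exponentiation.
\end{abstract}

\maketitle

\section{Introduction}

Over a class of finite structures, least fixed-point ($\LFP$) logic can express
more than first-order ($\FO$) logic only if some first-order induction runs for
unboundedly many steps. McColm \cite{McC} conjectured that this necessary
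condition, called \emph{proficiency}, is also sufficient. Gurevich, Immerman,
and Shelah \cite{GIS} found counterexamples. Bhaskar and Kruckman \cite{BK} then
showed that the conjecture does hold under any one of Shelah's tameness
conditions $\NOP$, $\NIP$, $\NSOP$, and $\NTPT$. The purpose of this note is to
give a simpler proof of their result (Theorem~\ref{thm:main}).

We keep the strategy of \cite{BK}, which is to treat the stages of an unbounded
induction as numbers and to find a wild $\LFP$-definable relation on them. The
proof there quotes Moschovakis's stage comparison theorem \cite{Mos}, which
settles the two order properties. It then quotes the $\LFP$-definability of
addition, multiplication, and exponentiation on finite linear orders, the last
from Lindell \cite{L}. From these it builds two more witnesses, binary digits for
the independence property and exact prime powers for $\TPT$, and translates them
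back to the given class.

Our simplification is that the single relation ``$p$ is a prime factor of $s$''
does all of this work. Every finite set of primes is the set of prime factors of
some number, and a large power set contains each of the four configurations. So
the only arithmetic needed is divisibility, which is defined directly by a
counter that resets. We also prove the required case of stage comparison, by one
short induction. The implication from proficiency and tameness to $\LFP\neq\FO$
therefore rests on no quoted result. The converse implication is McColm's
observation about arbitrary classes, which we quote just as \cite{BK} does.

Several ingredients are borrowed. The formula in Lemma~\ref{lem:stages} is a
dual form of the one in Moschovakis's proof of \cite[Theorem 2A.2]{Mos}. We
verify it by viewing it as the square of an order-reversing operator, a device
familiar from Van Gelder's alternating fixpoint \cite{VG}. Testing divisibility
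with a counter is folklore. The principle that power sets realize all finite
configurations lies behind Shelah's notion of straight maximality \cite{S2}; see
Bailetti \cite[Section 3]{B}, who applies it to the formula ``$x$ is an atom
below $y$'' in a Boolean algebra.

The proof occupies Section~\ref{sec:proof}. In Section~\ref{sec:entailments} we
check that it also yields the entailments that Bhaskar and Kruckman found among
the $\LFP$ versions of the four properties.

\subsection{Least fixed-point logic}

We follow the terminology of \cite{BK}; for background see \cite{Lib}. Letters
such as $x$ and $y$ stand for tuples of variables, $A$ is the domain of the
structure $\A$, and $[n]=\{1,\dots,n\}$. Throughout, $\CC$ is a class of finite
structures in a common signature.

\begin{defi}
A formula $\varphi(x,S)$ is \emph{operative} if the relation variable $S$ has
arity $|x|$ and occurs only positively. It is \emph{basic} if, moreover, it is
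first-order and $S$ is its only free relation variable.
\end{defi}

On a finite structure $\A$, an operative formula gives a monotone operator
$F(X)=\{a : \A\models\varphi(a,X)\}$. Its \emph{stages} are
$\varphi^0=\emptyset$ and $\varphi^{n+1}=F(\varphi^n)$. They increase strictly
until they reach the least fixed point $\varphi^\infty$ of $F$, and the least $n$
with $\varphi^n=\varphi^\infty$ is written $\|\varphi\|_\A$. The logic $\LFP$
extends $\FO$ by a formula $\varphi^\infty(x)$ for each operative $\varphi$; this
construction may be nested and negated. We write $\varphi(x,\{u:\chi(u)\})$ for
the result of replacing each atom $S(t)$ by $\chi(t)$, renaming bound variables
as needed.

\subsection{Proficiency and McColm's conjecture}

\begin{defi}
The class $\CC$ is \emph{proficient} if, for some basic operative $\varphi$, the
numbers $\|\varphi\|_\A$ with $\A\in\CC$ are unbounded. We say that
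\emph{$\LFP=\FO$ over $\CC$} if each $\LFP$ formula without free relation
variables is equivalent to a single first-order formula throughout $\CC$. The
class \emph{satisfies McColm's conjecture} if it is proficient exactly when
$\LFP\neq\FO$ over it.
\end{defi}

One half of the conjecture holds for every class.

\begin{fact}[\cite{McC}]\label{fact:easy}
If $\CC$ is not proficient, then $\LFP=\FO$ over $\CC$.
\end{fact}

Indeed, by Immerman's normal form \cite{I}, every $\LFP$ formula is equivalent on
finite structures to a string of first-order quantifiers followed by
$\varphi^\infty(t)$, with $\varphi$ basic. Without proficiency, $\varphi^\infty$
equals a fixed stage $\varphi^n$ throughout $\CC$, and that stage is first-order
definable.

\subsection{Model-theoretic dividing lines}

The \emph{instances} of a formula $\theta(x;y)$ in $\A$ are the sets
$\theta(A;b)=\{a:\A\models\theta(a;b)\}$. The following are the finite forms,
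used in \cite{BK}, of four properties due to Shelah \cite{S}.

\begin{defi}
Let $n\geq 1$. In a structure $\A$, the formula $\theta(x;y)$ has
\begin{itemize}
\item $\OP(n)$ if there are $a_i,b_j$ ($i,j\in[n]$) with
$a_i\in\theta(A;b_j)\Leftrightarrow i\le j$;
\item $\IP(n)$ if there are $a_i,b_X$ ($i\in[n]$, $X\subseteq[n]$) with
$a_i\in\theta(A;b_X)\Leftrightarrow i\in X$;
\item $\SOP(n)$ if there are $b_j$ ($j\in[n]$) with
$\theta(A;b_i)\subseteq\theta(A;b_j)\Leftrightarrow i\le j$;
\item $\TPT(n)$ if there are $b_{i,j}$ ($i,j\in[n]$) such that for each $i$ the
sets $\theta(A;b_{i,j})$, $j\in[n]$, are pairwise disjoint, while
$\bigcap_{i}\theta(A;b_{i,f(i)})\ne\emptyset$ for each $f\colon[n]\to[n]$.
\end{itemize}
Let $P$ be one of $\OP,\IP,\SOP,\TPT$. Then $\theta$ \emph{has $P$} over a class
if, for every $n$, it has $P(n)$ in some member. A class has $\FOP{P}$, or
$\LFPP{P}$, if some formula of that logic has $P$ over it. The negations of the
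four properties are written $\NOP$, $\NIP$, $\NSOP$, and $\NTPT$.
\end{defi}

\subsection{Elementary limit theories}

The \emph{limit theory} $\Th(\CC)$ consists of the first-order sentences that
fail in only finitely many members of $\CC$. A theory has $\FOP{P}$ if its class
of models does. As noted in \cite{BK}, it does not matter whether tameness is
assumed of $\CC$ or of its limit theory.

\begin{lem}\label{lem:limit}
$\CC$ has $\FOP{P}$ if and only if $\Th(\CC)$ has $\FOP{P}$, if and only if some
completion of $\Th(\CC)$ has $\FOP{P}$.
\end{lem}

\begin{proof}
Given a first-order $\theta$, let $P_n$ be the sentence saying that $\theta$ has
$P(n)$. Then $P_{n+1}$ implies $P_n$, and a finite structure satisfies only
finitely many $P_n$. So if $\theta$ has $P$ over $\CC$, each $P_n$ holds in
infinitely many members, and by compactness some completion of $\Th(\CC)$
contains every $P_n$. Otherwise some $\neg P_n$ holds throughout $\CC$ and
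belongs to $\Th(\CC)$.
\end{proof}

\section{From proficiency to power sets}\label{sec:proof}

Fix a basic operative formula $\varphi(x,S)$ with $|x|=k$. In this section all
first-order variables are $k$-tuples, and the formulas we construct depend only
on $\varphi$.

Let $\A$ be a finite structure, let $F$ be the operator of $\varphi$ on $\A$, and
put $h=\|\varphi\|_\A$. The \emph{rank} $\rho(a)$ of $a\in A^k$ is $n$ if
$a\in\varphi^{n+1}\setminus\varphi^n$, and is $\infty$ if
$a\notin\varphi^\infty$. Thus $\varphi^n=\{a:\rho(a)<n\}$, and the finite ranks
that occur are exactly $0,\dots,h-1$.

\subsection{Comparing ranks}

The idea is that $a$ comes before $b$ when $b$ cannot be produced in one step
from the tuples that come before $a$. This condition is negative in ``comes
before,'' so we apply it twice.

\begin{lem}\label{lem:stages}
There is an $\LFP$ formula $x\prec y$ such that, for all $a\in A^k$ and
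$b\in\varphi^\infty$, we have $a\prec b$ if and only if $\rho(a)<\rho(b)$.
\end{lem}

\begin{proof}
Let $\prec$ be the least fixed point of
\[
\sigma(x,y,U)\;\equiv\;
\neg\varphi\bigl(y,\{u:\neg\varphi(x,\{v:U(v,u)\})\}\bigr),
\]
which is positive in $U$. Put $R_b=\{a:a\prec b\}$ and
$Q_b=\{a:b\notin F(R_a)\}$. The fixed-point equation and the definition of $Q$
read
\begin{equation}\label{eq:sym}
a\in R_b\iff b\notin F(Q_a),\qquad\qquad a\in Q_b\iff b\notin F(R_a).
\end{equation}
We prove by induction on $n$ that $R_b=Q_b=\varphi^n$ whenever $\rho(b)=n$.

For $a\in\varphi^n$, the induction hypothesis gives
$F(R_a)=F(Q_a)=\varphi^{\rho(a)+1}\subseteq\varphi^n$. By \eqref{eq:sym}, it
follows that
\begin{equation}\label{eq:lower}
\varphi^n\subseteq R_c\cap Q_c\qquad\text{for every }c\notin\varphi^n.
\end{equation}
Now let $\rho(b)=n$. Taking $c=b$ in \eqref{eq:lower} shows that $R_b$ and $Q_b$
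contain $\varphi^n$. If $a\notin\varphi^n$, then taking $c=a$ gives
$b\in F(\varphi^n)\subseteq F(R_a)\cap F(Q_a)$, so by \eqref{eq:sym} the tuple
$a$ lies in neither $R_b$ nor $Q_b$.
\end{proof}

\subsection{Divisibility}

\begin{lem}\label{lem:div}
There is an $\LFP$ formula $\delta$ such that $\delta(c,a)$ holds if and only if
$a,c\in\varphi^\infty$ and $\rho(c)$ divides $\rho(a)$.
\end{lem}

\begin{proof}
The formula $\zero(x)\equiv\varphi(x,\emptyset)$ says that $\rho(x)=0$. By
Lemma~\ref{lem:stages},
\[
\suc(x',x)\;\equiv\;\varphi^\infty(x)\wedge x'\prec x\wedge
\neg\exists w\,(x'\prec w\wedge w\prec x)
\]
says that $\rho(x')+1=\rho(x)<\infty$. Let $\tau(x,y,z,T)$ be the operative
formula
\begin{align*}
\varphi^\infty(z)\wedge\bigl[\;&(\zero(x)\wedge\zero(y))\\
&\vee\ \exists x'\,\exists y'\,(\suc(x',x)\wedge\suc(y',y)\wedge T(x',y',z))\\
&\vee\ (\zero(y)\wedge T(x,z,z))\;\bigr].
\end{align*}
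By induction, each stage of $\tau$ contains only triples of tuples of finite
rank, and membership in it depends only on the three ranks. In terms of ranks,
$\tau^\infty$ consists of the triples that can be reached from some $(0,0,m)$,
inside $\{0,\dots,h-1\}^3$, by the moves
\[
(s,r,m)\to(s+1,r+1,m)\qquad\text{and}\qquad(s,m,m)\to(s,0,m).
\]
Both moves preserve the condition that $m$ divides $s-r$. Conversely, if $m<h$
and $s=qm<h$, we get from $(0,0,m)$ to $(s,0,m)$ in $q$ rounds, each made of $m$
moves of the first kind and one of the second. So for $s,m<h$, the triple
$(s,0,m)$ is reached exactly when $m$ divides $s$. Take
$\delta(z,x)\equiv\exists y\,(\zero(y)\wedge\tau^\infty(x,y,z))$.
\end{proof}

\subsection{Prime factors and McColm's conjecture}

For $x$ of finite rank, the formula
$\beta(x)\equiv\exists u\,\exists v\,(u\prec v\wedge v\prec x)$ says that
$\rho(x)\geq2$. Hence
\[
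\pi(x;y)\;\equiv\;\delta(x,y)\wedge\beta(x)\wedge
\neg\exists w\,\bigl(w\prec x\wedge\beta(w)\wedge\delta(w,x)\bigr)
\]
says that both ranks are finite and $\rho(x)$ is a prime factor of $\rho(y)$.

\begin{lem}\label{lem:wild}
If $\varphi$ witnesses that $\CC$ is proficient, then $\pi$ has $\OP$, $\IP$,
$\SOP$, and $\TPT$ over $\CC$.
\end{lem}

\begin{proof}
Given a finite set $I$, choose distinct primes $p_i$ for $i\in I$, and choose
$\A\in\CC$ with $\|\varphi\|_\A>\prod_{i\in I}p_i$. For $i\in I$ and
$X\subseteq I$, pick a tuple $a_i$ of rank $p_i$ and a tuple $b_X$ of rank
$\prod_{i\in X}p_i$. Then
\begin{equation}\label{eq:power}
\pi(A;b_X)=\bigcup_{i\in X}\rho^{-1}(p_i).
\end{equation}
So $a_i\in\pi(A;b_X)$ if and only if $i\in X$, and these instances satisfy
exactly the same inclusions and disjointness relations as the sets $X$.

Take $I=[n]$. The $a_i$ and $b_X$ witness $\IP(n)$, the $a_i$ and $b_{[j]}$
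witness $\OP(n)$, and the $b_{[j]}$ witness $\SOP(n)$.

Now take $I$ to be the set of functions $f\colon[n]\to[n]$, and let $b_{i,j}$ be
$b_X$ for $X=\{f:f(i)=j\}$. For fixed $i$ these sets $X$ are pairwise disjoint,
and $a_f\in\pi(A;b_{i,f(i)})$ for all $i$ and $f$. This is $\TPT(n)$.
\end{proof}

\begin{thm}[Bhaskar and Kruckman \cite{BK}]\label{thm:main}
Let $\CC$ be a class of finite structures. If $\CC$, or equivalently $\Th(\CC)$,
has one of $\FOP{\NOP}$, $\FOP{\NIP}$, $\FOP{\NSOP}$, and $\FOP{\NTPT}$, then
$\CC$ satisfies McColm's conjecture.
\end{thm}

\begin{proof}
If $\CC$ is proficient, then by Lemma~\ref{lem:wild} the $\LFP$ formula $\pi$ has
all four properties over $\CC$. By hypothesis no first-order formula does, so
$\LFP\ne\FO$ over $\CC$. If $\CC$ is not proficient, Fact~\ref{fact:easy}
applies.
\end{proof}

\begin{rem}
By \eqref{eq:power}, any counterexample to McColm's conjecture has a first-order
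formula whose instances include all unions of subfamilies of arbitrarily large
families of disjoint nonempty sets. The same proof therefore applies to any other
tameness condition that rules this out. The binary digit relation, used in
\cite{BK} for $\IP$, would also give this conclusion.
\end{rem}

\section{Entailments between $\LFP$ properties}\label{sec:entailments}

The results of this section are also due to Bhaskar and Kruckman, and once
Lemma~\ref{lem:wild} is available the deductions are essentially theirs. They
play no part in the proof of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:char}
Let $P$ be one of $\OP,\IP,\SOP,\TPT$.
\begin{enumerate}
\item $\CC$ has $\LFPP{P}$ if and only if it is proficient or has $\FOP{P}$.
\item $\CC$ has $\LFPP{\SOP}$ if and only if it is proficient.
\item Whether $\CC$ has $\LFPP{P}$ is determined by $\Th(\CC)$.
\end{enumerate}
\end{cor}

\begin{proof}
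Part (1) combines Lemma~\ref{lem:wild} with Fact~\ref{fact:easy}.

For (2), it remains to derive proficiency from a first-order $\theta$ with
$\SOP$. Let $\psi(y,S)$ be the basic operative formula saying that $S(y')$ holds
whenever $\theta(A;y')\subsetneq\theta(A;y)$. In a finite structure every tuple
lies in $\psi^\infty$, by induction on the size of its instance. It enters
strictly later than each tuple whose instance is a proper subset of its own. So
$\SOP(n)$ in $\A$ forces $\|\psi\|_\A\geq n$.

For (3), note that when $\varphi$ is basic, ``$\|\varphi\|_\A\le n$'' is a
first-order sentence. Each $\|\varphi\|_\A$ is finite, so these numbers are
bounded on $\CC$ exactly when one such sentence lies in $\Th(\CC)$. Thus
$\Th(\CC)$ determines proficiency. Now use (1) and Lemma~\ref{lem:limit}.
\end{proof}

\begin{fact}[{\cite[Theorem II.4.7]{S}}]\label{fact:shelah}
A complete first-order theory with $\FOP{\OP}$ has $\FOP{\IP}$ or $\FOP{\SOP}$.
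\end{fact}

\begin{cor}
For every class of finite structures,
\[
\LFPP{\SOP}\implies\LFPP{\TPT}\implies\LFPP{\IP}\iff\LFPP{\OP}.
\]
\end{cor}

\begin{proof}
The first implication follows from Corollary~\ref{cor:char}. For the second,
index the rows of a witness to $\TPT(2^n)$ by the sets $X\subseteq[n]$. For
$i\in[n]$, choose $a_i$ to lie in $\theta(A;b_{X,1})$ for all $X$ containing $i$,
and in $\theta(A;b_{X,2})$ for all other $X$. Then the $a_i$ and $b_{X,1}$
witness $\IP(n)$. Next, $\IP(n)$ gives $\OP(n)$ by keeping only the parameters
$b_{[j]}$.

Finally, let $\CC$ have $\LFPP{\OP}$. If it is proficient, it has $\LFPP{\IP}$.
If not, then by Corollary~\ref{cor:char} it has $\FOP{\OP}$ but not $\FOP{\SOP}$,
so it has $\FOP{\IP}$ by Lemma~\ref{lem:limit} and Fact~\ref{fact:shelah}.
\end{proof}

Examples showing that the first two implications cannot be reversed are given in
\cite[Section 3]{BK}, and we do not reprove them.

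\section{Further work}

Bhaskar and Kruckman ask how far weaker logics, such as transitive closure logic,
can recover $\TPT$ and $\IP$ from $\SOP$. The induction in Lemma~\ref{lem:div} is
a reachability condition. So our argument works in transitive closure logic
whenever that logic defines a \emph{linear} preorder with unboundedly many
classes. The strict order property supplies only a partial preorder with long
chains, and we do not know whether this is enough.

\end{document}
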